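\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\riso}{\overset{\sim}{\longrightarrow}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
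\newcommand{\N}{\mathbb{N}}
\newcommand{\bu}{{(\bullet)}}
\newcommand{\sD}{\widetilde{\mathcal{D}}}
\newcommand{\gD}{\widetilde{D}}
\newcommand{\Lim}{\underrightarrow{\lim}\,}
\newcommand{\LD}{\underrightarrow{LD}^{\mathrm{b}}_{\Q}}
\newcommand{\LDqc}{\underrightarrow{LD}^{\mathrm{b}}_{\Q,\mathrm{qc}}}
\newcommand{\LDcoh}{\underrightarrow{LD}^{\mathrm{b}}_{\Q,\mathrm{coh}}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Dqc}{D^{\mathrm{b}}_{\mathrm{qc}}}
\newcommand{\Dcoh}{D^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\RGZ}{\R\underline{\Gamma}^{\dagger}_{Z}}

\begin{document}

\title{A short proof of the preservation of coherence under extraordinary
inverse image by a closed immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be a complete discrete valuation ring of mixed characteristic and
$u\colon \ZZ\hookrightarrow\X$ a closed immersion of smooth formal
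$\V$-schemes. We allow logarithmic poles and overconvergent singularities.
Let $\E$ be a coherent arithmetic $\D$-module on $\X$, the limit of a coherent
inductive system $\E^\bu$. Caro proved that the top local cohomology sheaf of
$\E$ along $Z$ is coherent if $u^*\E$ is an overconvergent isocrystal and the
other cohomology sheaves of $u^!\E$ are locally acyclic. We give a short proof,
in which $u^*\E$ need only be coherent. We apply Baire's theorem to the
hypercohomology groups of $u^{\bu !}\E^\bu$, which are derived $p$-complete.
The same argument shows that a quasi-coherent inductive system is coherent as
soon as its limit is. In particular, in any codimension, $u^{\bu !}\E^\bu$ is
coherent if and only if $u^!\E$ is.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$
whose residue field is perfect, and let $u\colon\ZZ\hookrightarrow\X$ be a
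closed immersion of smooth formal $\V$-schemes. Write $\sD^\bu_\X$ for
Berthelot's inductive system of completed rings of differential operators, with
logarithmic poles and overconvergent singularities as specified in the
Notations below. Inverting $p$ and passing to the limit on the level gives a
sheaf of rings $\sD^\dagger_\X$ and an equivalence
\[
(*)\qquad \Lim\colon \LDcoh(\sD^\bu_\X)\cong\Dcoh(\sD^\dagger_\X).
\]
The cohomological operations are defined on the larger category
$\LDqc(\sD^\bu_\X)$ of quasi-coherent complexes. They involve a $p$-adic
completion at each level. So it is not clear that finiteness properties of the
limit of such a complex say anything about the complex itself, or about its
direct images.

Let $\E^\bu$ be a coherent complex on $\X$ with limit $\E$. In \cite{Car12},
Caro asks whether the coherence of $u^!\E$ implies that of $u^{\bu !}\E^\bu$.
His main theorem \cite[3.4.6]{Car12} concerns a module $\E$ and an immersion of
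pure codimension $e$. It states that the local cohomology sheaf
$\HH^{\dagger e}_Z(\E)$ is coherent, provided that $\HH^iu^!\E$ is locally
acyclic for $i<e$ and that $u^*\E=\HH^eu^!\E$ is an overconvergent isocrystal.
For $e=1$ he deduces a positive answer when $u^*\E$ is an isocrystal
\cite[3.4.7--3.4.9]{Car12}. His proof is the only one we know of. It puts
locally convex topologies of type $LB$ on the terms of a presentation of
$u^*\E$, uses the projectivity of an isocrystal to construct a continuous
splitting, deduces that the presentation is strict, and carries this strictness
through completed tensor products.

We prove this theorem with ``overconvergent isocrystal'' weakened to ``coherent
module'' (\ref{top}), and we answer the question positively for all coherent
complexes and in all codimensions (\ref{converse}). The idea is to work with
the hypercohomology groups of $u^{\bu !}\E^\bu$ at each level, before inverting
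$p$. These groups need not be separated, but they are derived complete, and
derived completeness passes to kernels and cokernels. Hence no question of
strictness arises, and we need neither a splitting nor a topology on the limit.

\bigskip

The paper has three chapters. In the first, we deduce from Baire's theorem that
an inductive system of derived complete modules with zero limit is negligible.
A finite presentation of the limit then descends to the system, up to
negligible error. In the second, we recover a quasi-coherent complex on an
affine formal scheme from its global sections and obtain a coherence criterion.
In the third, we apply this criterion to $u^{\bu !}\E^\bu$. The foundational
facts we use about arithmetic $\D$-modules are stated in \ref{AB}, \ref{qc},
\ref{LD} and \ref{functors}. No result of \cite{Car12} is used, and neither is
the coherence criterion \cite[3.5.2]{Car16}.

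\subsection*{Attribution}
Baire's theorem already underlies \cite{Car12}, through the open mapping
theorem and Grothendieck's factorization theorem \cite[8.8, 8.9]{Sch02}.
Proposition \ref{baire} is an analogue of the latter for derived complete
modules. For a constant system it is the $p$-adic case of Bhatt's theorem that
a derived complete torsion module has bounded torsion \cite{Bha19}, and the
idea of applying such arguments to derived complete modules is found there.
Lemma \ref{dc} is standard \cite[Tag 091N]{Stacks}. Section \ref{sec-global} is
a routine derived version of Berthelot's Theorem A \cite[3.3]{Ber96}.

\section*{Notations}

The geometric setting is that of \cite[\S 3]{Car12}. We denote by $\pi$ a
uniformizer of $\V$ and by $k$ its residue field. The formal schemes $\X$ and
$\ZZ$ are smooth, separated and quasi-compact, with special fibres $X$ and $Z$.
We fix a divisor $T$ of $X$ such that $U:=T\cap Z$ is a divisor of $Z$. We also
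fix a strict normal crossing divisor of $\X$ which cuts out a strict normal
crossing divisor on $\ZZ$, and $u$ also denotes the resulting exact closed
immersion $\ZZ^\sharp\hookrightarrow\X^\sharp$ of logarithmic formal schemes.
With the sheaves of \cite{Ber96} and \cite{Mon02}, we put
\[
\sD^{(m)}_\X:=\widehat\B^{(m)}_\X(T)\,\widehat\otimes_{\OO_\X}\,
\widehat\D^{(m)}_{\X^\sharp},
\qquad
\sD^{(m)}_\ZZ:=\widehat\B^{(m)}_\ZZ(U)\,\widehat\otimes_{\OO_\ZZ}\,
\widehat\D^{(m)}_{\ZZ^\sharp},
\]
and we write $\sD^{(m)}_{\X\leftarrow\ZZ}$ for the corresponding transfer
bimodule. Nothing below changes if the level of $\widehat\B$ is reindexed as in
\cite{Car12}.

An inductive system $M^\bu=(M^{(m)})_{m\in\N}$ has transition maps
$\iota_{n,m}\colon M^{(m)}\to M^{(n)}$. Its \emph{limit} always means
\[
\Lim M^\bu:=\varinjlim_m\,(M^{(m)}\otimes_\Z\Q).
\]
This is an exact functor. The limits of the three systems above are written
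$\sD^\dagger_\X=\D^\dagger_{\X^\sharp}({}^\dagger T)_\Q$,
$\sD^\dagger_\ZZ=\D^\dagger_{\ZZ^\sharp}({}^\dagger U)_\Q$ and
$\sD^\dagger_{\X\leftarrow\ZZ}$. Modules are left modules. Straight letters,
as in $\gD^{(m)}_\ZZ$ or $O_Z$, denote rings of global sections. A complex
\emph{lies in degrees $<a$} if its cohomology vanishes in degrees $\geq a$, and
similarly for other ranges. Derived functors of inductive systems are computed
level by level.

\section{Preliminaries on derived complete modules}

\subsection{Derived completeness}

\begin{defi}
A complex $M$ of $\V$-modules is \emph{derived complete} if
$\R\mathrm{Hom}_\Z(\Z[1/p],M)=0$, that is, if
\[
\delta\colon M^\N\to M^\N,\qquad (x_j)_j\mapsto(x_j-px_{j+1})_j
\]
is a quasi-isomorphism. For a module, this means that $\delta$ is bijective.
\end{defi}

\begin{lemm}\label{dc}
\begin{enumerate}
\item A complex is derived complete if and only if its cohomology modules are.
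The kernel and cokernel of a morphism of derived complete modules are derived
complete.
\item If $(M_j)_j$ is a projective system in which $M_j$ is a complex of
$\V/\pi^j$-modules, then $\R\varprojlim_jM_j$ is derived complete. In
particular, a $p$-adically separated and complete module is derived complete.
\item Let $M$ be a derived complete module. Then $M\to\varprojlim_jM/p^jM$ is
surjective, and every submodule $N\subset M$ with $N=pN$ is zero.
\end{enumerate}
\end{lemm}

\begin{proof}
1) The first assertion holds because products of modules are exact. For the
second, apply the first to the cone of the morphism.

2) The functor $\R\mathrm{Hom}_\Z(\Z[1/p],-)$ commutes with $\R\varprojlim$.
Its value on $M_j$ is zero, since $p$ acts on this value both invertibly and
nilpotently.

3) Given a sequence $(y_j)$ in $M$, solve $\delta((x_j))=(y_j)$. Then
$x_0=\sum_{j<n}p^jy_j+p^nx_n$ for every $n$, which gives the surjectivity. If
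$N=pN$, every $x_0\in N$ is the first term of a sequence with $x_j=px_{j+1}$.
This sequence lies in $\ker\delta=0$.
\end{proof}

\subsection{Inductive systems and Baire's theorem}

\begin{defi}
An inductive system $M^\bu$ of modules, or of sheaves, is \emph{negligible} if
for every $m$ there are $n\geq m$ and $c\geq0$ such that $p^c\iota_{n,m}=0$.
\end{defi}

\begin{prop}\label{baire}
An inductive system $M^\bu$ of derived complete modules with $\Lim M^\bu=0$ is
negligible.
\end{prop}

\begin{proof}
Fix $m$ and put $M:=M^{(m)}$. By hypothesis, $M$ is the union of the submodules
$K_n:=\ker(p^n\iota_{n,m})$ for $n\geq m$. By \ref{dc}.3, their images cover
the complete metrizable group $\varprojlim_jM/p^jM$. By Baire's theorem, the
closure of the image of some $K_n$ has an interior point. This closure is then
an open subgroup, so it contains the image of $p^cM$ for some $c$. Projecting
to the discrete quotient $M/p^{c+1}M$, we get
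\[
p^cM\subset K_n+p^{c+1}M.
\]
Applying $p^n\iota_{n,m}$, we see that the submodule
$N:=p^{n+c}\iota_{n,m}(M)$ of $M^{(n)}$ satisfies $N=pN$. It is zero by
\ref{dc}.3.
\end{proof}

\begin{coro}\label{descent}
Let $R^\bu$ be an inductive system of $p$-adically separated and complete
$\V$-algebras. Let $M^\bu$ be an $R^\bu$-module such that every $M^{(m)}$ is
derived complete and $\Lim M^\bu$ is finitely presented over $\Lim R^\bu$. Then
there are an integer $m_0$, a finitely presented $R^{(m_0)}$-module $N$ and a
morphism $N^\bu\to M^\bu$ with negligible kernel and cokernel, where
\begin{equation}\label{induced}
N^{(m)}:=R^{(m)}\otimes_{R^{(m_0)}}N\quad\text{for }m\geq m_0,
\qquad N^{(m)}:=0\quad\text{for }m<m_0.
\end{equation}
\end{coro}

\begin{proof}
Choose a finite presentation of $\Lim M^\bu$. Multiplying the generators and
the relations by powers of $p$, we may assume that the generators and the
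coefficients of the relations come from some level $m_0$. Increasing $m_0$ and
multiplying the relations again, we may assume that they hold in $M^{(m_0)}$.
They define an $R^{(m_0)}$-module $N$ and a morphism $N^\bu\to M^\bu$ which is
bijective in the limit. Each $N^{(m)}$ is the cokernel of a morphism of finite
free $R^{(m)}$-modules, so it is derived complete by \ref{dc}. The kernel and
cokernel of $N^\bu\to M^\bu$ are thus systems of derived complete modules with
zero limit, and \ref{baire} applies.
\end{proof}

\section{Quasi-coherent complexes of arithmetic $\D$-modules}

In this chapter we work on $\ZZ$ and omit it from the notation $\sD_\ZZ$. The
immersion $u$ plays no role, so the results hold on $\X$ as well.

\subsection{Reminders}

\begin{para}[Theorems A and B]\label{AB}
The sheaves of rings $\sD^{(m)}$ and $\sD^\dagger$ are coherent and $\V$-flat.
When $\ZZ$ is affine, the following hold (see \cite[3.3, 3.6, 4.3]{Ber96}, and
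\cite{Mon02}, \cite{Car16} for logarithmic structures).
\begin{enumerate}
\item The ring $\gD^{(m)}$ is noetherian and $p$-adically separated and
complete, and $\sD^{(m)}/\pi=\OO_Z\otimes_{O_Z}(\gD^{(m)}/\pi)$. The functor
$\sD^{(m)}\otimes_{\gD^{(m)}}-$ is an exact equivalence from finitely generated
$\gD^{(m)}$-modules to coherent $\sD^{(m)}$-modules.
\item A coherent $\sD^\dagger$-module is $\Gamma(\ZZ,-)$-acyclic, and its
module of global sections is finitely presented over $\gD^\dagger=\Lim\gD^\bu$.
\end{enumerate}
\end{para}

\begin{para}[Completion and quasi-coherence]\label{qc}
The \emph{reduction} and the \emph{completion} of a complex $\F$ of
$\sD^{(m)}$-modules, of $\sD^\bu$-modules or of $\OO_\ZZ$-modules are
\[
\overline\F:=k\otimes^\LL_\V\F,\qquad
\F^\wedge:=\R\varprojlim_j\,(\V/\pi^j\otimes^\LL_\V\F).
\]
The complex $\V/\pi^j\otimes^\LL_\V\F$ is an iterated extension of $j$ copies
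of $\overline\F$. So a morphism whose reduction is an isomorphism induces an
isomorphism on completions. The reduction of $\F\to\F^\wedge$ is an
isomorphism, and completion is idempotent.

A complex $\F$ of $\sD^{(m)}$-modules is \emph{quasi-coherent} if
$\overline\F$ has bounded, $\OO_Z$-quasi-coherent cohomology and
$\F\riso\F^\wedge$. Bounded complexes with coherent cohomology are
quasi-coherent. See \cite[3.2]{Ber02} and \cite[1.2.2, 1.2.3]{CT12}. We write
$\Dqc(\sD^\bu)$ for the category of bounded complexes of $\sD^\bu$-modules
which are quasi-coherent at every level.
\end{para}

\begin{para}[The localized categories]\label{LD}
The triangulated category $\LD(\sD^\bu)$ is a localization of $\Db(\sD^\bu)$;
see \cite[4.2]{Ber02} and \cite[1.1]{Car16}. For increasing maps
$\lambda,\chi\colon\N\to\N$ with $\lambda(m)\geq m$, it inverts the canonical
morphism $\F^\bu\to\chi^*\lambda^*\F^\bu$, which is given at level $m$ by
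$p^{\chi(m)}\iota_{\lambda(m),m}$. For a negligible module this morphism is
zero when $\lambda$ and $\chi$ are large enough. Hence \emph{a bounded complex
with negligible cohomology sheaves is zero in $\LD(\sD^\bu)$}.

The full subcategory $\LDqc(\sD^\bu)$ consists of the objects isomorphic to an
object of $\Dqc(\sD^\bu)$. It contains Berthelot's category $\LDcoh(\sD^\bu)$
of coherent objects. Besides $(*)$, we use the following properties of the
latter \cite[2.2.1, 2.2.8, 2.5.7]{Car16}.
\begin{enumerate}
\item It is a strictly full triangulated subcategory of $\LD(\sD^\bu)$, and
belonging to it is a local condition on $\ZZ$.
\item It contains the finite free modules, and the cokernel of any morphism
between two modules belonging to it. In particular, if $\ZZ$ is affine and
$N^\bu$ is as in \eqref{induced} with $R^\bu=\gD^\bu$, it contains the module
$\sD^\bu\otimes_{\gD^\bu}N^\bu$.
\end{enumerate}
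\end{para}

\subsection{Passage to global sections}\label{sec-global}

\begin{lemm}\label{nakayama}
Let $\F$ be a quasi-coherent complex of $\sD^{(m)}$-modules.
\begin{enumerate}
\item For every open $\W\subset\ZZ$, the modules $H^i(\W,\F)$ are derived
complete.
\item If $\overline\F$ lies in degrees $[b,c]$, so does $\F$.
\end{enumerate}
\end{lemm}

\begin{proof}
1) Since $\R\Gamma(\W,-)$ commutes with $\R\varprojlim$, this follows from
\ref{dc}.2 and \ref{dc}.1.

2) Every $\V/\pi^j\otimes^\LL_\V\F$ lies in degrees $\geq b$, hence so does
$\F=\F^\wedge$. If $\W$ is affine and $i>c$, then $H^i(\W,\overline\F)=0$.
So $\pi$, and therefore $p$, acts surjectively on $H^i(\W,\F)$. This module
vanishes by 1) and \ref{dc}.3. Sheafifying, we get $\HH^i\F=0$.
\end{proof}

\begin{lemm}\label{delta}
Suppose that $\ZZ$ is affine. Consider the triangulated functor defined on
$\Db(\gD^\bu)$ by
\[
\Delta(M^\bu):=\bigl(\sD^\bu\otimes^\LL_{\gD^\bu}M^\bu\bigr)^\wedge.
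\]
\begin{enumerate}
\item The complex $\Delta(M^\bu)$ belongs to $\Dqc(\sD^\bu)$. It lies in
degrees $<a$ if $M^\bu$ does.
\item For $\F^\bu\in\Dqc(\sD^\bu)$, we have
$\Delta(\R\Gamma(\ZZ,\F^\bu))\riso\F^\bu$.
\item If the cohomology modules of $M^\bu$ are negligible, then
$\Delta(M^\bu)$ is zero in $\LD(\sD^\bu)$.
\item If $N^\bu$ is as in \eqref{induced}, then
$\Delta(N^\bu)\in\LDcoh(\sD^\bu)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \ref{AB}.1, we have at every level
\begin{equation}\label{reduction}
k\otimes^\LL_\V\bigl(\sD^{(m)}\otimes^\LL_{\gD^{(m)}}M^{(m)}\bigr)
=\OO_Z\otimes_{O_Z}\bigl(k\otimes^\LL_\V M^{(m)}\bigr).
\end{equation}

1) If $M^\bu$ lies in degrees $[b,c]$, the complex \eqref{reduction} has
quasi-coherent cohomology and lies in degrees $[b-1,c]$. Apply
\ref{nakayama}.2.

2) Put $M^\bu:=\R\Gamma(\ZZ,\F^\bu)$. It is bounded, since $Z$ is noetherian of
finite dimension. By \eqref{reduction}, the reduction at level $m$ of the
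adjunction morphism $\sD^\bu\otimes^\LL_{\gD^\bu}M^\bu\to\F^\bu$ is
\[
\OO_Z\otimes_{O_Z}\R\Gamma\bigl(Z,\overline{\F^{(m)}}\bigr)
\to\overline{\F^{(m)}}.
\]
This is an isomorphism, because $Z$ is affine and $\overline{\F^{(m)}}$ has
bounded quasi-coherent cohomology. It remains to pass to completions.

3) By truncation, we may assume that $M^\bu$ is a negligible module. By
\eqref{reduction}, the natural morphisms
$\OO_\ZZ\otimes^\LL_{O_\ZZ}M^{(m)}\to\sD^{(m)}\otimes^\LL_{\gD^{(m)}}M^{(m)}$
are isomorphisms after reduction, hence after completion. As a system of
abelian sheaves, $\HH^i\Delta(M^\bu)$ is therefore the image of $M^\bu$ under
the additive functor
$M\mapsto\HH^i\bigl((\OO_\ZZ\otimes^\LL_{O_\ZZ}M)^\wedge\bigr)$, which does not
depend on $m$. An additive functor preserves the relations $p^c\iota_{n,m}=0$.
So $\HH^i\Delta(M^\bu)$ is negligible for all $i$, and we conclude by \ref{LD}.

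4) Resolve $N^{(m)}$ by finite free modules. By \ref{AB}.1, the complex
$\sD^{(m)}\otimes^\LL_{\gD^{(m)}}N^{(m)}$ reduces to the coherent module
$\sD^{(m)}\otimes_{\gD^{(m)}}N^{(m)}$, which is its own completion. Thus
$\Delta(N^\bu)=\sD^\bu\otimes_{\gD^\bu}N^\bu$, and \ref{LD}.2 applies.
\end{proof}

\subsection{A coherence criterion}

\begin{prop}\label{criterion}
Suppose that $\ZZ$ is affine. Let $\F^\bu\in\Dqc(\sD^\bu)$ have limit $\F$, and
let $a\in\Z$. Assume that $\HH^i\F$ is a coherent $\sD^\dagger$-module for
$i\geq a$ and is $\Gamma(\ZZ,-)$-acyclic for $i<a$. Then there is a
distinguished triangle
\begin{equation}\label{triangle}
\F'^{\bu}\to\F^\bu\to\G^\bu\to\F'^{\bu}[1]
\end{equation}
in $\Dqc(\sD^\bu)$ such that $\F'^{\bu}$ lies in degrees $<a$ and
$\G^\bu\in\LDcoh(\sD^\bu)$. If $\F^\bu$ lies in degrees $\geq a$, we can take
$\F'^{\bu}=0$.
\end{prop}

\begin{proof}
1) \emph{The triangle.}
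Put $M^\bu:=\R\Gamma(\ZZ,\F^\bu)$, $\F'^{\bu}:=\Delta(\tau_{<a}M^\bu)$ and
$\G^\bu:=\Delta(\tau_{\geq a}M^\bu)$. By \ref{delta}.1 and \ref{delta}.2, we get
a triangle \eqref{triangle} with $\F'^{\bu}$ in degrees $<a$. If $\F^\bu$ lies
in degrees $\geq a$, so does $M^\bu$, and $\F'^{\bu}=0$. The complex $\G^\bu$
is a finite iterated extension of the $\Delta(H^i(M^\bu))[-i]$ with $i\geq a$.
By \ref{LD}.1, it remains to prove that each of these is coherent.

\medskip
2) \emph{The limit of $H^i(M^\bu)$.}
On the noetherian space $Z$, cohomology commutes with filtered inductive
limits. All the sheaves $\HH^j\F$ are acyclic, by hypothesis for $j<a$ and by
\ref{AB}.2 for $j\geq a$. The hypercohomology spectral sequence therefore gives
\begin{equation}\label{edge}
\Lim H^i(M^\bu)=H^i(\ZZ,\F)=\Gamma(\ZZ,\HH^i\F).
\end{equation}
For $i\geq a$, this is a finitely presented $\gD^\dagger$-module by \ref{AB}.2.

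\medskip
3) \emph{Descent to a finite level.}
Let $i\geq a$. The modules $H^i(M^{(m)})$ are derived complete by
\ref{nakayama}.1. So \ref{descent} provides a morphism $N^\bu\to H^i(M^\bu)$
whose cone has negligible cohomology, with $N^\bu$ as in \eqref{induced}. By
\ref{delta}.3, the morphism $\Delta(N^\bu)\to\Delta(H^i(M^\bu))$ is an
isomorphism in $\LD(\sD^\bu)$. Its source is coherent by \ref{delta}.4.
\end{proof}

\begin{coro}\label{detect}
For arbitrary $\ZZ$, an object $\F^\bu$ of $\LDqc(\sD^\bu)$ belongs to
$\LDcoh(\sD^\bu)$ if and only if its limit belongs to $\Dcoh(\sD^\dagger)$.
\end{coro}

\begin{proof}
The condition is necessary by $(*)$. For the converse, we may assume that
$\F^\bu\in\Dqc(\sD^\bu)$ and, by \ref{LD}.1, that $\ZZ$ is affine. Apply
\ref{criterion} with $a$ such that $\F^\bu$ lies in degrees $\geq a$.
\end{proof}

\section{Coherence of local cohomology and of the extraordinary inverse image}

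\subsection{The functors attached to a closed immersion}

\begin{para}[Reminders]\label{functors}
We use the following facts; see \cite[3.4, 3.5, 4.3]{Ber02}, and
\cite[\S 5]{Car16} for the present setting.
\begin{enumerate}
\item The extraordinary inverse image $u^{\bu !}$ sends $\LDqc(\sD^\bu_\X)$ to
$\LDqc(\sD^\bu_\ZZ)$. The direct image
\[
u^\bu_+\F^\bu:=u_*\Bigl(\bigl(\sD^\bu_{\X\leftarrow\ZZ}
\otimes^\LL_{\sD^\bu_\ZZ}\F^\bu\bigr)^\wedge\Bigr)
\]
sends $\Dqc(\sD^\bu_\ZZ)$ to $\Dqc(\sD^\bu_\X)$ and passes to the localized
categories.

\item On $\LDqc(\sD^\bu_\X)$, the local cohomology functor $\RGZ$ is isomorphic
to $u^\bu_+\circ u^{\bu !}$ \cite[5.3.8]{Car16}. If
$\E^\bu\in\LDcoh(\sD^\bu_\X)$ has limit $\E$, then $\RGZ(\E)$ is by definition
the limit of $\RGZ(\E^\bu)$, and
\begin{equation}\label{limits}
u^!\E\cong\Lim u^{\bu !}\E^\bu,\qquad
\RGZ(\E)\cong\Lim u^\bu_+u^{\bu !}\E^\bu.
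\end{equation}
We write $\HH^{\dagger i}_Z(\E):=\HH^i\RGZ(\E)$.

\item Locally, $\sD^{(m)}_{\X\leftarrow\ZZ}$ is the $p$-adic completion of a
free right $\sD^{(m)}_\ZZ$-module, and it is flat. So the functor
$u_+:=u_*(\sD^\dagger_{\X\leftarrow\ZZ}\otimes_{\sD^\dagger_\ZZ}-)$ is exact.
It preserves coherence. The morphism from a complex to its completion gives a
morphism
\[
\theta(\F^\bu)\colon u_+\bigl(\Lim\F^\bu\bigr)\to\Lim u^\bu_+\F^\bu,
\]
natural in $\F^\bu\in\LDqc(\sD^\bu_\ZZ)$. It is an isomorphism when
$\F^\bu\in\LDcoh(\sD^\bu_\ZZ)$. (In that case one can compute locally with
finite free modules, for which the tensor product is already complete.)
\end{enumerate}
\end{para}

\begin{lemm}\label{rightexact}
If $\F^\bu\in\Dqc(\sD^\bu_\ZZ)$ lies in degrees $<a$, so does $u^\bu_+\F^\bu$.
\end{lemm}

\begin{proof}
Completion does not change the reduction, so at level $m$ the reduction of
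$u^\bu_+\F^\bu$ is
$k\otimes^\LL_\V u_*(\sD^{(m)}_{\X\leftarrow\ZZ}
\otimes^\LL_{\sD^{(m)}_\ZZ}\F^{(m)})$. It lies in degrees $<a$, since $u_*$ is
exact and tensor products are right exact. Apply \ref{nakayama}.2 on $\X$.
\end{proof}

\subsection{The main theorem}

We call a family of sheaves on $\ZZ$ \emph{locally acyclic} if $\ZZ$ has a
covering by affine opens on which they have no higher cohomology. A single
covering suffices, so this condition is implied by the acyclicity hypothesis of
\cite[3.4.6]{Car12}.

\begin{theo}\label{main}
Let $\E\in\Dcoh(\sD^\dagger_\X)$ and $a\in\Z$. Assume that
\begin{enumerate}
\item the sheaves $\HH^iu^!\E$ with $i<a$ are locally acyclic;
\item the $\sD^\dagger_\ZZ$-modules $\HH^iu^!\E$ with $i\geq a$ are coherent.
\end{enumerate}
Then for every $i\geq a$ there is a canonical isomorphism
$u_+\HH^iu^!\E\riso\HH^{\dagger i}_Z(\E)$. In particular,
$\HH^{\dagger i}_Z(\E)$ is a coherent $\sD^\dagger_\X$-module for $i\geq a$.
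\end{theo}

\begin{proof}
By $(*)$, the complex $\E$ is the limit of some $\E^\bu\in\LDcoh(\sD^\bu_\X)$.
Represent $u^{\bu !}\E^\bu$ by an object $\F^\bu$ of $\Dqc(\sD^\bu_\ZZ)$. In
view of \eqref{limits} and \ref{functors}.3, we must show that
$\HH^i\theta(\F^\bu)$ is an isomorphism for $i\geq a$. This is local on $\X$,
and both sides vanish outside $Z$. So we may assume that $\ZZ$ is affine and
that the sheaves in hypothesis 1 are $\Gamma(\ZZ,-)$-acyclic.

Proposition \ref{criterion} then gives a triangle \eqref{triangle}, hence a
commutative square
\[
\begin{array}{ccc}
\HH^i\,u_+\bigl(\Lim\F^\bu\bigr) & \xrightarrow{\ \HH^i\theta(\F^\bu)\ }
& \HH^i\,\Lim u^\bu_+\F^\bu\\[4pt]
\big\downarrow & & \big\downarrow\\[4pt]
\HH^i\,u_+\bigl(\Lim\G^\bu\bigr) & \xrightarrow{\ \HH^i\theta(\G^\bu)\ }
& \HH^i\,\Lim u^\bu_+\G^\bu .
\end{array}
\]
The complexes $u_+(\Lim\F'^{\bu})$ and $\Lim u^\bu_+\F'^{\bu}$ lie in degrees
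$<a$, by the exactness of $u_+$ and by \ref{rightexact} respectively. So the
vertical arrows are isomorphisms for $i\geq a$. The bottom arrow is an
isomorphism because $\G^\bu$ is coherent. Hence so is the top arrow.
\end{proof}

The case of top degree contains Caro's theorem \cite[3.4.6]{Car12}.

\begin{coro}\label{top}
Suppose that $u$ has pure codimension $e$. Let $\E$ be a coherent
$\D^\dagger_{\X^\sharp}({}^\dagger T)_\Q$-module such that
\begin{enumerate}
\item the sheaves $\HH^iu^!\E$ for $i=0,\dots,e-1$ are locally acyclic;
\item $u^*\E$ is a coherent $\D^\dagger_{\ZZ^\sharp}({}^\dagger U)_\Q$-module,
for example an isocrystal on $\ZZ^\sharp$ overconvergent along $U$.
\end{enumerate}
Then $\HH^{\dagger e}_Z(\E)$ is a coherent
$\D^\dagger_{\X^\sharp}({}^\dagger T)_\Q$-module, isomorphic to $u_+u^*\E$.
\end{coro}

\begin{proof}
The complex $u^!\E=\LL u^*\E[-e]$ is locally computed by a Koszul complex on
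$e$ equations of $\ZZ$. So it lies in degrees $[0,e]$, and $\HH^eu^!\E=u^*\E$.
Apply \ref{main} with $a=e$. An overconvergent isocrystal in the sense of
\cite[2.2.1]{Car12} is coherent over $\sD^\dagger_\ZZ$ by definition.
\end{proof}

\subsection{Application to the extraordinary inverse image}

The next corollary answers the question of \cite{Car12}. It contains
\cite[3.4.7]{Car12}, as well as the result announced in the abstract and the
introduction of that paper, where the $\HH^iu^!\E$ are assumed to be
overconvergent isocrystals.

\begin{coro}\label{converse}
Let $\E^\bu\in\LDcoh(\sD^\bu_\X)$ have limit $\E$. Then
\[
u^!\E\in\Dcoh(\sD^\dagger_\ZZ)
\quad\Longleftrightarrow\quad
u^{\bu !}\E^\bu\in\LDcoh(\sD^\bu_\ZZ).
\]
When these conditions hold, $u_+u^!\E\riso\RGZ(\E)$, and both $\RGZ(\E)$ and
$\RGZ(\E^\bu)$ are coherent.
\end{coro}

\begin{proof}
The equivalence is \ref{detect} applied to $u^{\bu !}\E^\bu$. If this object is
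coherent, then $\theta(u^{\bu !}\E^\bu)$ is the required isomorphism, so
$\RGZ(\E)$ is coherent. The coherence of $\RGZ(\E^\bu)$ follows from
\ref{detect} on $\X$.
\end{proof}

\begin{rema}
\begin{enumerate}
\item Quasi-coherence cannot be omitted from \ref{detect}. On
$\mathrm{Spf}\,\V$, the constant system $\V[1/p]/\V$ has zero limit but is not
negligible. It is thus nonzero in the localized category, and by $(*)$ it is
not coherent.
\item Localization outside a divisor preserves quasi-coherence. So
\ref{detect} also shows that the localization of a coherent system is coherent
as soon as its limit is. This is the statement for which
\cite[3.4.9]{Car12} appeals to \cite[3.5.2]{Car16}.
\item The acyclicity hypothesis of \ref{main} serves only for the second
equality of \eqref{edge}. We do not know whether it can be removed.
\end{enumerate}
\end{rema}

\end{document}
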